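\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pW}{\mathsf{W}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\pS}{\mathsf{S}}

\begin{document}

\title{Domino tilings of boxes and special cubed complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domino tilings of a region are the vertices of a nonpositively curved cubed complex whose edges are the flips. For a planar rectangle this complex is contractible. We determine which homotopy types occur among its components for three-dimensional boxes. They are exactly those of the components of coordination complexes, and they include the dimer spaces of all finite graphs. Up to finite coverings, they are exactly the homotopy types of connected compact special cubed complexes. In particular, every closed hyperbolic 3-manifold has a finite covering homotopy equivalent to a flip component of a box. We also prove that deciding whether two tilings of a box are related by flips is PSPACE-complete.
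\end{abstract}

\maketitle

\section{Introduction}

A domino tiling of a region made of unit cubes is a partition of the cubes into adjacent pairs, that is, a dimer covering of the adjacency graph. The simplest way to change a tiling is a {\it flip}, which turns two parallel dominoes filling a $2\times2\times1$ block through a right angle. Flips in disjoint blocks commute, so $k$ such flips span a $k$-dimensional cube. The tilings thus become the vertices of a cubed complex, the {\it flip complex} of the region. We call its connected components the {\it flip components}.

Saldanha, Tomei, Casarin and Romualdo \cite{STCR} introduced this complex for surfaces and showed that its components are homotopy equivalent to points or circles. For a rectangle it is contractible; see \cite{WK} for recent related work. Turaev \cite{Tu1,Tu2} replaced flips by glidings along even cycles in an arbitrary graph. He proved that the resulting dimer space is nonpositively curved and that its fundamental group embeds in a right-angled Artin group. His argument works for any family of even cycles. It produces a local isometry to a Salvetti complex, so all these complexes are special in the sense of Haglund and Wise \cite{HW}. Turaev proposed gliding as a source of nonpositively curved spaces and of groups. The dimer groups computed in \cite{Tu1} are, however, all products of free groups. This leaves open which spaces and groups the gliding of dimers produces.

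We answer this question, and show that flips in rectangular three-dimensional boxes already produce all of them. The following three classes of spaces have the same homotopy types (Theorem~\ref{main1}): flip components of three-dimensional boxes; components of the complexes defined by arbitrary families of even cycles in finite graphs; components of coordination complexes. A coordination complex is a subcomplex of a product of finite graphs defined by conditions on pairs of coordinates. It follows that all right-angled Artin groups, all pure braid groups of graphs and all dimer groups are fundamental groups of flip components of boxes. The homology of these components can contain any finite abelian group.

Up to finite coverings, the restriction found by Turaev is the only one: every connected compact special cubed complex has a finite covering homotopy equivalent to a flip component of a box (Theorem~\ref{main2}). By Agol's theorem \cite{Ag}, this applies to every cubulated hyperbolic group after passing to a subgroup of finite index. In particular, every closed hyperbolic 3-manifold has a finite covering homotopy equivalent to a flip component of a box.

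Earlier work on flips in dimension three concerns mainly the set of components; see \cite{KS} for a survey and \cite{CSW,HLT} for the probabilistic context. Milet and Saldanha \cite{MS} constructed a flip invariant, the twist. Freire, Klivans, Milet and Saldanha \cite{FKMS} proved that it classifies the tilings of a box up to flips and refinements. We show that without refinements the classification problem is PSPACE-complete (Theorem~\ref{main3}). Such hardness was known for perfect matchings of general bipartite graphs of bounded degree \cite{BBH}. To our knowledge it is new for boxes.

The difficulty with a box is that the graph cannot be designed. Every unit square is a potential flip, and the tiling itself has to keep the unwanted flips under control. We describe tilings as systems of disjoint strings in a brick pattern and build circuits from two kinds of encounters between a pair of strings. In each encounter all unwanted flips can be listed, and they do not change the homotopy type. The strings are then closed up around the axis of a tiling of the box that has no flips.

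Several ideas come from elsewhere. Encoding tilings by disjoint paths is classical in the plane. Our circuits are a topological variant of the constraint logic of Hearn and Demaine \cite{HD}. Coordination complexes are discrete versions of the coordination spaces of \cite{GL}; see also \cite{GP}. Special complexes were related to finite concurrent systems by Chalopin and Chepoi \cite{CC}, and our finite covering uses the canonical completion of \cite{HW}.

Section~\ref{s2} contains the definitions and the main statements. In Section~\ref{s3} we pass from special complexes to coordination complexes, and in Section~\ref{s4} from these to circuits. The parts of a circuit are realized by strings in Section~\ref{s5} and assembled in a box in Section~\ref{s6}. Applications are given in Section~\ref{s7}.

\section{Flip complexes and coordination complexes}\label{s2}

\subsection{Glidings and flips}\label{glid}
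Graphs have no loops but may have multiple edges. Let $\Gamma$ be a finite graph and let $\G$ be a set of {\it even cycles}, i.e., embedded circles of even length in $\Gamma$. Taking every second edge splits such a cycle $s$ into two {\it halves}. We say that $s$ is {\it available} at a dimer covering $A$ if $A$ contains a half of $s$. {\it Gliding} along $s$ replaces this half by the other one.

The cubed complex $X(\Gamma,\G)$ has the dimer coverings of $\Gamma$ as vertices. Any $k$ pairwise disjoint cycles of $\G$ available at $A$ span a $k$-cube at $A$. This is a glide complex in the sense of \cite{Tu1}. When $\G$ consists of all even cycles, it is the {\it dimer space} of $\Gamma$, and its fundamental group is the {\it dimer group}.

Two cycles available at $A$ and having a common vertex share the edge of $A$ at that vertex. Hence two distinct cycles available at $A$ are disjoint if and only if the second remains available after gliding along the first.

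A {\it box} is the subgraph $B$ of the lattice $\ZZ^3$ spanned by a product of three finite intervals. Its dimer coverings are called {\it tilings}. Its {\it flip complex} is $X(B)=X(B,\G)$, where $\G$ is the set of boundaries of unit squares. We shall use the boxes
$$B_n=\{(x,y,t)\in\ZZ^3 \mid -n<x\le n,\ |y|\le n,\ |t|\le n\}.$$

\subsection{Special complexes}\label{spec}
We call a cubed complex {\it special} if it is compact and admits a local isometry to the Salvetti complex of a finitely generated right-angled Artin group, see \cite{HW}. This means that its edges can be directed and labeled by the generators so that:

(S1) opposite edges of a square have the same label and direction;

(S2) at each vertex, at most one incoming edge and at most one outgoing edge have a given label;

(S3) a set of edge ends at a vertex spans a corner of a cube if and only if their labels are distinct and commute pairwise, and this corner is then unique.

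The complex $X(\Gamma,\G)$ is special; this is the argument of \cite[Sections 5 and 7]{Tu1}. Take one generator for each $s\in\G$ and let disjoint cycles commute. Choose a half of each $s$, and direct each edge labeled $s$ towards the covering that contains this half.

\subsection{Coordination complexes}
Let $G_1,\dots,G_m$ be non-empty finite graphs. The {\it cells} of a graph are its vertices and edges. Suppose that each pair of cells from two different graphs is declared {\it compatible} or {\it incompatible}, so that faces of compatible cells are compatible. The {\it coordination complex} of these data is the union of all cubes
$$\sigma_1\times\dots\times\sigma_m\subset G_1\times\dots\times G_m$$
with pairwise compatible cells $\sigma_1,\dots,\sigma_m$. Its {\it size} is the total number of cells of the graphs $G_i$.

\subsection{Examples}\label{exam}
1. Take a circle $G_i$ with two vertices, one of them marked, for each generator of a right-angled Artin group. For non-commuting generators, declare two cells compatible when at least one of them is the marked vertex. Let all other pairs be compatible. We obtain a subdivision of the Salvetti complex.

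2. Take $m$ copies of a graph and let compatibility mean disjointness of closed cells. If the graph is sufficiently subdivided, the coordination complex is a deformation retract of the space of ordered $m$-point configurations in the graph \cite{Ab}.

3. Let $\Delta$ be a finite flag complex. Take an interval for each vertex of $\Delta$, and let the only incompatible pairs be the 1-cells corresponding to non-adjacent vertices. We obtain the real moment-angle complex of $\Delta$. It is connected, and its $i$-th homology group has $\widetilde H_{i-1}(\Delta)$ as a direct summand \cite{BBCG}.

\subsection{Main statements}

\begin{theor}\label{main1}
The following conditions on a connected CW-space $Y$ are equivalent:

{\rm (i)} for all sufficiently large $n$, the space $Y$ is homotopy equivalent to a component of $X(B_n)$;

{\rm (ii)} $Y$ is homotopy equivalent to a component of $X(\Gamma,\G)$ for some finite graph $\Gamma$ and some set of even cycles $\G$;

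{\rm (iii)} $Y$ is homotopy equivalent to a component of a coordination complex.
\end{theor}

\begin{theor}\label{main2}
Every flip component of a box is special. Conversely, every connected special cubed complex has a connected finite covering that is homotopy equivalent to a component of $X(B_n)$ for all sufficiently large $n$.
\end{theor}

\begin{theor}\label{main3}
It is PSPACE-complete to decide whether two tilings of a three-dimensional box, given as lists of dominoes, are related by flips.
\end{theor}

All three theorems rest on the next one, which is proved in Sections~\ref{s4}--\ref{s6}.

\begin{theor}\label{real}
For each coordination complex $C$ there is a number $n_0$, bounded by a polynomial in the size of $C$, such that for all $n\ge n_0$ some union of components of $X(B_n)$ is homotopy equivalent to $C$.
\end{theor}

\subsection{Proof of Theorem~\ref{main1}}
The implication (i)$\Rightarrow$(ii) is obvious, and (iii)$\Rightarrow$(i) follows from Theorem~\ref{real}. We prove (ii)$\Rightarrow$(iii).

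For an edge $e$ of $\Gamma$, let $G_e$ be the graph with vertices $0,1$ joined by one edge $e_s$ for each $s\in\G$ containing $e$. For $s\in\G$, let $G_s$ be the graph with two vertices, {\it idle} and {\it busy}, joined by two edges indexed by the halves of $s$. The following pairs, and no others, are incompatible:

-- the edge $e_s$ and any cell of $G_s$ other than the busy vertex;

-- the edge of $G_s$ indexed by a half $h$ and any cell of $G_e$, with $e\subset s$, other than the vertex $\delta_h(e)$, where $\delta_h$ is the characteristic function of $h$;

-- a cell of $G_s$ and a cell of $G_{s'}$, neither of them the idle vertex, where $s\ne s'$ have a common vertex.

Let $C$ be the resulting coordination complex. Let $D_s\subset G_s\times\prod_{e\subset s}G_e$ consist of the cube $\{\text{busy}\}\times\prod_e e_s$ and of the two edges of $G_s$, the edge $h$ being attached at the corner $\delta_h$. It deformation retracts onto an arc joining the free ends of these two edges.

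Consider the cube of $X(\Gamma,\G)$ spanned at $A$ by a set $S$ of cycles. It determines a subcomplex $\prod_{s\in S}D_s$ of $C$, the remaining coordinates being idle in the graphs $G_s$ and equal to $\delta_A(e)$ in the graphs $G_e$. The union of these subcomplexes is a union of components of $C$. Indeed, at any of its vertices only the coordinates $e$ lying on busy cycles can change. A cycle can change from idle to busy or back only if it is disjoint from the other non-idle cycles and its coordinates $e$ show one of its halves.

The deformation retractions of the complexes $D_s$ combine into a deformation retraction of this union onto a copy of $X(\Gamma,\G)$. \qed

\section{Finite coverings of special complexes}\label{s3}

Theorem~\ref{main2} follows from Section~\ref{spec}, Theorem~\ref{main1}, and the next lemma.

\begin{lemma}\label{cover}
Every connected special cubed complex $Y$ has a connected finite covering isomorphic to a component of a coordination complex.
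\end{lemma}

\subsection{A finite group}
Label $Y$ as in Section~\ref{spec} by the generators $\{g_i\}_{i\in I}$ of a right-angled Artin group $\A$. Let $\lk(i)$ be the set of all $j\neq i$ such that $g_j$ commutes with $g_i$. Let $Y_i$ be the set of vertices of $Y$ having an outgoing edge labeled $g_i$.

We recall the canonical completion of \cite{HW}. The vertices of $Y$ and the edges labeled $g_i$ form disjoint directed cycles and directed paths, the paths possibly of length zero. Let $g_i$ move each vertex one step forward, the last vertex of a path being sent to the first one. If $j\in\lk(i)$, then by (S1)--(S3) the edges labeled $g_j$ carry any of these cycles or paths that meets $Y_j$ isomorphically onto one of them. Hence the permutations $g_i$ and $g_j$ commute, and $Y_j$ is invariant under $g_i$. We obtain a right action of $\A$ on the set of vertices of $Y$.

Fix an integer $k\geq3$ at least equal to the number of vertices of $Y$. Let $N$ be the intersection of the kernels of all homomorphisms from $\A$ to the symmetric group of degree $k$. The group $Q=\A/N$ is finite and acts on the vertices of $Y$. The elements $g_i$ are non-trivial in $Q$.

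For $J\subset I$, let $Q_J\subset Q$ be the subgroup generated by $\{g_j\}_{j\in J}$. The subgroup $N$ is preserved by all endomorphisms of $\A$. So killing the generators outside $J$ defines a retraction $\rho_J:Q\to Q_J$. Since $\rho_J\rho_{J'}=\rho_{J\cap J'}$, we have
\begin{equation}\label{cap}
Q_J\cap Q_{J'}=Q_{J\cap J'}.
\end{equation}
Set $Q^i=Q_{I\setminus\{i\}}$.

\subsection{Proof of Lemma~\ref{cover}}
The covering of the Salvetti complex determined by $N$ has vertex set $Q$ and an edge $(q,i)$ from $q$ to $qg_i$ for all $q\in Q$ and $i\in I$. Fix a vertex $y_0$ of $Y$ and call $(q,i)$ {\it active} if $y_0q\in Y_i$. For a given $i$, this depends only on the coset $qQ_{\lk(i)}$.

Let $Y'$ be the subcomplex formed by all vertices and all cubes whose edges are active. It satisfies (S1)--(S3). The formula $q\mapsto y_0q$ extends to a cubical map $Y'\to Y$ that is bijective on the edge ends at each vertex. By (S3), it is an isomorphism on links, hence a finite covering.

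Let $G_i$ be the graph with vertex set $Q/Q^i$ and with one edge from $qQ^i$ to $qg_iQ^i$ for each coset $qQ_{\lk(i)}$ such that $(q,i)$ is active. The endpoints are well defined because $Q_{\lk(i)}$ lies in $Q^i$ and commutes with $g_i$. They are distinct by \eqref{cap}. For $j\notin\lk(i)\cup\{i\}$, declare the edge $qQ_{\lk(i)}$ incompatible with every cell of $G_j$ except the vertex $qQ^j$. Let all other pairs be compatible, and let $C$ be the coordination complex. The formula $f(q)=(qQ^i)_{i\in I}$ extends to a cubical map $f:Y'\to C$. By \eqref{cap}, it is injective on vertices.

An outgoing edge of $C$ at $f(q)$ along $G_i$ is given by an active coset $q'Q_{\lk(i)}$ such that $q'Q^j=qQ^j$ for all $j\notin\lk(i)$, including $j=i$. By \eqref{cap}, we have $q^{-1}q'\in Q_{\lk(i)}$. So this edge is the image of $(q,i)$. The same argument with $q'g_i$ in place of $q'$ applies to incoming edges. Moreover, edge ends at $f(q)$ span a cube of $C$ exactly when their labels are distinct and commute pairwise.

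Thus $f$ is an isomorphism on links. Being injective on vertices, it carries each component of $Y'$ isomorphically onto a component of $C$. \qed

\section{Circuits}\label{s4}

\subsection{Devices}
A {\it device} has a finite set of {\it ports}, divided into {\it inputs} and {\it outputs}. Each port can be {\it open} or {\it closed}, and only certain sets of closed ports are {\it admissible}. We use three devices.

A {\it wire} has one input and one output. A set is admissible if it has at most one element.

A {\it relay} has inputs $\pN,\pW$ and outputs $\pE,\pS$. A set is admissible if it contains none of the pairs $\{\pN,\pE\}$, $\{\pW,\pS\}$, $\{\pN,\pS\}$.

A {\it switch} has inputs $\pW,\pE$ and outputs $\pN,\pS$. A set is admissible if it has at most two elements.

Relays and switches are called {\it gates}. Subsets of admissible sets are admissible.

\subsection{States}
A {\it circuit} consists of finitely many gates and of wires leading from outputs of gates to inputs of gates, without directed cycles. Each port of a gate meets at most one wire. The two ends of a wire are called {\it junctions}, so that a junction consists of an output of one device and an input of another. The ports lying in no junction are {\it external}. Each of them is declared open or closed once and for all.

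A {\it state} declares each of the remaining ports open or closed so that every junction has at least one closed port and every device has an admissible set of closed ports. We identify a state with its set of closed ports. A circuit is {\it safe} if in every state:

(C1) each switch has a closed port;

(C2) closing an open external port would make the set of closed ports of its gate inadmissible.

Assign to each junction a coordinate $u\in[0,1]$. Let the input at this junction be closed when $u>0$, and let the output be closed when $u<1$. The points that define states form a subcomplex $Z$ of a cube, the {\it state complex} of the circuit. Its faces correspond to the states. Its vertices correspond to the {\it minimal states}, which have exactly one closed port at each junction.

In these coordinates, a wire imposes the following rule: if the coordinate at its input is positive, then the coordinate at its output is $1$.

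\begin{lemma}\label{circ}
For each coordination complex $C$ there is a safe circuit whose state complex is homotopy equivalent to $C$. Its number of gates is at most quadratic in the size of $C$.
\end{lemma}

\begin{proof}
Replacing one-point graphs by intervals, we can assume that each $G_i$ has at least two cells. Say that two distinct cells of the same graph {\it conflict} unless one is an endpoint of the other. Say that cells of different graphs conflict if they are incompatible. Among any three cells of one graph, two conflict.

Let $Z_0$ be the space of all families $(u_\sigma\in[0,1])_\sigma$, indexed by the cells of the graphs $G_i$, satisfying two conditions: each $G_i$ has a cell with $u_\sigma=1$; and $u_\sigma u_\tau=0$ whenever $\sigma$ and $\tau$ conflict. Dividing the coordinates belonging to $G_i$ by their sum, we get barycentric coordinates in the barycentric subdivision of $G_i$. This identifies $Z_0$ with $C$.

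We build the circuit from five parts. A {\it source} is a relay with external ports $\pN,\pW$ (open) and $\pS$ (closed). It puts no restriction on its output $\pE$. A {\it sink} is a relay with external ports $\pN$ (closed) and $\pE,\pS$ (open). It puts no restriction on its input $\pW$. A {\it fork} is a relay whose input $\pW$ is wired to a source. A {\it branch} is a switch with one input wired to a source. An {\it exclusion} is a switch with one output external and closed and the other one wired to a sink. Thus a fork or a branch has one free input and two free outputs, and an exclusion has two free inputs.

For each $i$, wire branches into a binary tree whose free outputs correspond to the cells of $G_i$. Make the input at the root external and closed. Denote by $u_\sigma$ the coordinate at the output corresponding to $\sigma$. If $\sigma$ conflicts with $c$ cells, continue this output by a tree of $c$ forks. Wire one of the resulting $c+1$ outputs to a sink, and assign the others to the cells conflicting with $\sigma$. For each conflicting pair, wire the two corresponding outputs to an exclusion.

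Let $Z$ be the state complex. On every wire leaving a source, decrease the two coordinates to $0$, the upstream one first. On every wire entering a sink, increase the two coordinates to $1$, the downstream one first. To keep the $u_\sigma$ unchanged, we make an exception when the upstream coordinate is one of them, and increase only the downstream one. This is a deformation retraction of $Z$ onto a subcomplex $Z_1$. In $Z_1$, the gates impose the following rules on the coordinates at their free ports:

-- if the input of a branch is positive, then at least one of its outputs is $1$;

-- if the input of a fork is positive, then both of its outputs are $1$;

-- at least one input of an exclusion is $0$.

It follows that the coordinates $u_\sigma$ define a projection $Z_1\to Z_0$. Consider its fiber over a point of $Z_0$. In a tree of branches, a coordinate with no $u_\sigma=1$ downstream of it must be $0$. The other coordinates can be increased to $1$ one after another, starting downstream. In the tree of forks after $\sigma$, all coordinates are $1$ if $u_\sigma>0$. If $u_\sigma=0$, then those not fixed by the retraction can be decreased to $0$, starting upstream. The point so described satisfies all the rules, and the fiber contracts to it. A piecewise linear map of compact polyhedra with non-empty contractible fibers is a homotopy equivalence \cite{Sm}. Hence $Z\simeq Z_0\cong C$.

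It remains to check safety. Open external ports occur only in sources and sinks, where (C2) is clear. An exclusion has a closed port by definition. Suppose that all four ports of a branch are open at a point of $Z$. This remains true after the retraction onto $Z_1$. So the free input of this branch is $0$ and both of its outputs are $1$. Follow coordinates equal to $1$ downstream from these two outputs and from the root. The third path avoids our branch, so we find three distinct cells of one graph with $u_\sigma=1$. Two of them conflict, which is impossible. This proves (C1).
\end{proof}

\section{Strings}\label{s5}

\subsection{Tilings as systems of paths}\label{strings}
For a point $(x,y,t)\in\ZZ^3$ we call $p=(x,y)$ its {\it site} and $t$ its {\it time}. East and north are the directions of increasing $x$ and $y$. Distances between sites are measured in the $\ell^1$-metric. A point with even $x+y+t$ is called a {\it node} and is written $(x,y;t)$ or $(p;t)$.

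The {\it reference covering} of $\ZZ^3$ matches each node $(p;t)$ with the point $(p,t-1)$. Contract each of its edges to the node it contains. Direct every other edge of $\ZZ^3$ away from its even endpoint. It becomes an arc of one of two kinds: a {\it step} $(p;t)\to(p';t+1)$ with $p'$ adjacent to $p$, or a {\it pause} $(p;t)\to(p;t+2)$.

In any dimer covering, a node either keeps its reference edge, and is then called {\it vacant}, or has exactly one incoming and one outgoing arc. So a dimer covering of $\ZZ^3$ is the same as a family of disjoint bi-infinite directed paths, which we call {\it strings}. During a pause we regard a string as staying at its site.

A unit square parallel to the time axis consists of a reference edge, a pause and two steps. Any other unit square consists of four steps. The flips are therefore the following moves.

(F1) A pause $(p;t)\to(p;t+2)$ is replaced by an {\it excursion}
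$$(p;t)\to(p';t+1)\to(p;t+2)$$
through a vacant node, or an excursion is replaced by a pause.

(F2) Two simultaneous steps running in opposite directions along opposite sides of a unit square of sites exchange their terminal nodes.

These moves apply also to finite families of disjoint paths with fixed sets of initial and terminal nodes. Such families are the vertices of a cubed complex, defined as in Section~\ref{glid}.

\subsection{Taut and loose paths}
A {\it route} is a walk $r=(r_0,\dots,r_\ell)$ in $\ZZ^2$ without backtracking, i.e., $r_{i+1}\neq r_{i-1}$ for all $i$. It may intersect itself. A path that follows a route by steps is {\it taut}. A taut path admits no move (F1). A {\it loose} path along $r$ is obtained from a taut one by inserting a single pause or a single excursion, so it takes time $\ell+2$.

Fix the initial node. The loose paths along $r$ are permuted by the moves (F1) and form a tree. Its {\it spine} consists of the pauses at $r_0,\dots,r_\ell$ and the excursions along the route; here the excursion from $r_i$ to $r_{i+1}$ gives the same path as the excursion from $r_{i+1}$ to $r_i$. The remaining {\it side excursions} are leaves attached to the pauses.

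\subsection{Models of devices}\label{models}
A {\it model} of a device assigns to each port two nodes $(p;t)$ and $(p;t+2)$, called {\it early} and {\it late}, and a compass direction. The {\it inner node} of an input is the late one, and the inner node of an output is the early one. The other node is {\it outer}.

Let $\Lambda$ be a set of ports. A {\it $\Lambda$-configuration} is a family of disjoint paths from the inputs to the outputs. Its end nodes are the inner nodes of the ports in $\Lambda$ and the outer nodes of the other ports. For each admissible $\Lambda$, except $\Lambda=\emptyset$ in the case of a switch, the model specifies a connected component $K(\Lambda)$ of the complex of $\Lambda$-configurations. We require the following.

(M1) $K(\Lambda)$ is contractible.

(M2) Let $\pi\notin\Lambda$. The configurations in $K(\Lambda)$ containing the inner node of $\pi$ are exactly those obtained from configurations in $K(\Lambda\cup\{\pi\})$ by joining the two nodes of $\pi$ by the pause or by one of the four excursions. There are none if $\Lambda\cup\{\pi\}$ is inadmissible.

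(M3) If a configuration in $K(\Lambda)$ contains only one node of a port, then its arc at that node is a step in the direction assigned to the port.

Any route of length at least $3$ gives a model of a wire. Here $K(\emptyset)$ is the tree of loose paths along the route, and each of the other two complexes is a single taut path. The directions are those of the first and the last step of the route.

We now construct models of the gates. Set $L=20$. Each port lies at the end of a straight {\it arm} leading to the center of the gate. The sites, the times of the two nodes, and the directions are as follows.
$$
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{\text{relay}}&\multicolumn{3}{c}{\text{switch}}\\ \hline
\pN&(0,L)&-L-2,\,-L&\text{south}&(0,L+1)&L-1,\,L+1&\text{north}\\
\pW&(-L,0)&-L,\,-L+2&\text{east}&(-L,0)&-L-2,\,-L&\text{east}\\
\pE&(L,0)&L-2,\,L&\text{east}&(L+1,1)&-L-2,\,-L&\text{west}\\
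\pS&(0,-L)&L,\,L+2&\text{south}&(1,-L)&L-1,\,L+1&\text{south}
\end{array}
$$
When we list the nodes of a path, dots stand for a taut piece along an arm.

\subsection{The relay}

\begin{lemma}\label{relay}
The relay has a model with the ports listed above.
\end{lemma}

\begin{proof}
Let $a$ be the route going from $\pN$ south to the origin and then east to $\pE$. Let $b$ be the route going from $\pW$ east to the origin and then south to $\pS$. Consider the pairs $(\alpha,\beta)$ of disjoint loose paths along $a$ and $b$ joining the outer nodes. Together with the moves (F1), they form a subcomplex $K^0$ of a product of two trees. Let $K(\emptyset)$ be the component containing $K^0$. The map $(p;t)\mapsto(-p;-t)$ is a symmetry of the whole picture. It reverses the arcs and exchanges the two routes.

Replacing a side excursion by a pause only vacates a node. So $K^0$ collapses onto its intersection with the product $I_a\times I_b$ of the spines. The routes meet only at the origin. The path $\alpha$ can be there at times $-2,0$, and the path $\beta$ at times $0,2$. The intersection is therefore $(J_a\times I_b)\cup(I_a\times J_b)$, where $J_a\subset I_a$ and $J_b\subset I_b$ are the non-empty intervals of paths avoiding $(0,0;0)$. Thus $K^0$ is contractible.

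We now find all moves (F2). Such a move changes the pairing of the inputs with the outputs. So either before or after the move, one path joins $(-L,0;-L)$ to $(L,0;L)$. This can only be the straight path $\omega$ with nodes $(x,0;x)$. Hence every move (F2) has a {\it type} $(x,\varepsilon)$ with $\varepsilon=\pm1$, as follows. In the configuration containing $\omega$, the other path has the westward step
\begin{equation}\label{west}
(x+1,\varepsilon;x)\to(x,\varepsilon;x+1).
\end{equation}
In the other configuration, the paths from $\pN$ and from $\pW$ have, respectively, the steps
\begin{equation}\label{vert}
(x+1,\varepsilon;x)\to(x+1,0;x+1),\qquad (x,0;x)\to(x,\varepsilon;x+1).
\end{equation}
In $K^0$, the northward and southward steps of $\alpha$ have abscissa $\geq0$, and those of $\beta$ have abscissa $\leq0$. So a move (F2) from $K^0$ has $x=-1$ or $x=0$. The symmetry exchanges these cases, and we consider $x=-1$. Then $\beta$ is the path with the side excursion from $(-1,0)$ to $(-1,\varepsilon)$.

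{\it Type $(-1,-1)$.} Here $\alpha$ is the path with the side excursion from $(0,0)$ to $(0,-1)$. The move produces $\omega$ and the path
$$\dots,(0,0;-2),(0,-1;-1),(-1,-1;0),(-1,0;1),(0,0;2),(0,-1;3),\dots$$
This path is taut and has only one westward step. So the only flip of the new configuration is the inverse move. We obtain a pendant edge attached to $K^0$.

{\it Type $(-1,1)$.} Here $\alpha$ begins with an arbitrary loose path along the northern arm ending at $(0,1;-1)$, and is taut afterwards. These paths form a tree $T$. The move produces $\omega$ and a path with the same beginning which continues as
$$(0,1;-1),(-1,1;0),(-1,0;1),(0,0;2),(0,-1;3),\dots$$
This attaches $T\times[0,1]$ to $K^0$ along $T\times\{0\}$. The new path is loose along a new route. It cannot pause at $(-1,0)$, because $(-1,0;-1)$ lies on $\omega$. So the moves (F1) lead from $T\times\{1\}$ to just three further paths: the one with a pause at $(-1,1)$, and the two with side excursions from $(-1,1)$ to $(-1,2)$ and to $(-2,1)$.

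The westward steps of all these paths in the rows $y=\pm1$ start at the nodes
$$(0,1;-1),\quad (0,1;-3),\quad (1,1;-2),\quad (-1,1;-2).$$
Only the first and the last have the form \eqref{west}. The first one gives the inverse move from $T\times\{1\}$. The last one occurs only in the side excursion to $(-2,1)$. It gives a move of type $(-2,1)$, which produces the paths
\begin{gather*}
\dots,(0,1;-3),(-1,1;-2),(-1,0;-1),(0,0;0),(1,0;1),\dots\\
\dots,(-2,0;-2),(-2,1;-1),(-1,1;0),(-1,0;1),(0,0;2),(0,-1;3),\dots
\end{gather*}
Both are taut. The second path contains the second step of \eqref{vert} only for $x=-2$. So again the only flip is the inverse move.

We have listed all flips of all configurations encountered. Thus $K(\emptyset)$ is obtained from $K^0$ by attaching two pendant edges and two copies of $T\times[0,1]$, each with a pendant tree. It collapses onto $K^0$ and is contractible.

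For any $\Lambda$, take the configurations in $K(\emptyset)$ that pause between the two nodes of every port in $\Lambda$. Deleting these pauses, we obtain a complex $K(\Lambda)$, which is closed under flips. The above description gives the following.

-- It is empty if $\Lambda$ contains $\{\pN,\pE\}$, $\{\pW,\pS\}$ or $\{\pN,\pS\}$. In the last case both paths of a configuration in $K^0$ would contain $(0,0;0)$.

-- It is a point if $\Lambda$ is $\{\pN,\pW\}$, $\{\pE,\pW\}$ or $\{\pE,\pS\}$.

-- For $\Lambda=\{\pE\}$ it is the tree of all loose paths along $b$. For $\Lambda=\{\pN\}$ it is the subtree of those avoiding $(0,0;0)$, with one pendant edge (F2). The cases $\{\pW\}$ and $\{\pS\}$ are symmetric.

This proves (M1). Near each port, all our configurations consist of a taut or loose path along the arm, and the other path is far away. This gives (M2) and (M3).
\end{proof}

\subsection{The switch}

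\begin{lemma}\label{switch}
The switch has a model with the ports listed above.
\end{lemma}

\begin{proof}
The arms of $\pW,\pN,\pE,\pS$ end at the corners $(0,0)$, $(0,1)$, $(1,1)$, $(1,0)$ of a unit square. Each input is joined to each output by a route consisting of two arms and a side of the square. We denote these routes by $\pW\pN$, $\pW\pS$, $\pE\pN$, $\pE\pS$. The symmetry $(x,y;t)\mapsto(y,1-x;-1-t)$ reverses the arcs and permutes the ports cyclically. So among the one-element sets it suffices to treat $\Lambda=\{\pW\}$. We consider two families of configurations.

{\it First family.} Here one path is taut along $\pW\pS$. Its nodes are $(x,0;x)$ with $x\le1$ and $(1,-j;1+j)$ with $j\geq1$. The other path is loose along $\pE\pN$. It can be at $(1,1)$ at times $-2,0$ and at $(0,1)$ at times $-1,1$. The routes are disjoint, so only side excursions can be obstructed. The family is therefore a tree $T_1$.

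Each step of the loose path has an endpoint on its route. So it cannot be paired by (F2) with a southward step of the taut path. It can be paired with the step $(x,0;x)\to(x+1,0;x+1)$ only if it is the step $(x+1,1;x)\to(x,1;x+1)$ with $x=0$ or $x=-1$. We call the move with $x=0$ {\it central}. The move with $x=-1$ requires the side excursion from $(0,1)$ to $(-1,1)$. It produces the taut paths
\begin{gather*}
\dots,(-2,0;-2),(-1,0;-1),(-1,1;0),(0,1;1),(0,2;2),\dots\\
\dots,(1,1;-2),(0,1;-1),(0,0;0),(1,0;1),(1,-1;2),\dots
\end{gather*}
They are at opposite corners of a unit square only at the times $-1,0,1$. At time $0$ their next steps have the same direction, and at time $1$ their next steps leave the square. So the only flip is the inverse move, and we obtain a pendant edge.

{\it Second family.} Here one path is taut along $\pW\pN$. Its nodes are $(x,0;x)$ with $x\le0$ and $(0,y;y)$ with $y\geq1$. The other path is loose along $\pE\pS$. As above, the family is a tree $T_2$.

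The route $\pE\pS$ lies in the half-plane $x\geq1$. So a move (F2) must pair a step $(0,y;y)\to(0,y+1;y+1)$, where $y\geq0$, with the step $(1,y+1;y)\to(1,y;y+1)$. The latter has an endpoint on the route only for $y=0$ and $y=1$. The case $y=1$ is impossible since the loose path does not contain $(1,1;2)$. The case $y=0$ is the inverse of the central move.

In both families, the central move or its inverse is available exactly when the loose path contains $(1,1;0)$. These paths are determined by their beginnings, which form the tree $T$ of loose paths along the eastern arm. The move does not change the beginning. Hence $T_1$, $T_2$, a product $T\times[0,1]$ joining them, and the pendant edge form a component. We take it as $K(\{\pW\})$. It is contractible.

For a two-element set $\Lambda$, let $K(\Lambda)$ consist of the pairs of disjoint taut paths along our routes, each joining a port in $\Lambda$ with a port outside $\Lambda$. This is an edge (F2) for $\{\pW,\pE\}$ and $\{\pN,\pS\}$, and a point otherwise. For each $\pi\neq\pW$, the complex $K(\{\pW,\pi\})$ is obtained from the configurations in $K(\{\pW\})$ pausing at $\pi$ by deleting the pause. It is therefore closed under flips. Conditions (M2) and (M3) follow as in Lemma~\ref{relay}.
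\end{proof}

In both models, at all times $t$ with $|t|\geq10$, the two paths stay within distance $1$ of different arms and are at distance more than $2$ from each other.

\section{Circuits in a box}\label{s6}

Fix a safe circuit. Each device has as many inputs as outputs. So the circuit has the same number, $k$, of external inputs and of external outputs. We number both from $1$ to $k$. The {\it end node} of an external port is its inner node if the port is closed, and its outer node otherwise.

\subsection{The layout}\label{layout}

\begin{lemma}\label{lay}
There are an even number $\tau>0$, translations of the models of the gates by even amounts of time, and routes for the wires and the external ports, all within the time interval $[-\tau,\tau]$, with the following properties.

{\rm (a)} At each junction, the two ports have the same nodes and the same direction.

{\rm (b)} A taut path leads from $(-3,100j+1;-\tau)$ to the end node of the $j$-th external input. Its first step is westward and its last step has the direction of the port.

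{\rm (c)} A taut path leads from the end node of the $j$-th external output to $(0,100j;\tau)$. Its first step has the direction of the port and its last step is eastward.

{\rm (d)} For any choice of configurations of the devices, two different strings are at distance at most $2$ at a time $t$ only if they are the two paths of one gate and $t$ is less than $10$ away from the central time of this gate.

The layout can be constructed in time polynomial in the number of gates. In particular, $\tau$ and all coordinates are polynomially bounded.
\end{lemma}

\begin{proof}
Suppose that a route goes straight through a site. We can insert there a circuit around a rectangle of perimeter $4$ or $6$, starting in the same direction, and no backtracking appears. So a route can {\it wait} near such a site for any even time at least $4$.

Give each wire and each external port its own waiting place among the sites $(100i,-100)$ with $i\geq1$. We also use waiting places on the prolongations of the four arms, at distance about $60$ from the origin, and next to the sites in (b) and (c). Order the gates so that all wires lead forward. We construct the routes in the order of time, timing each wire by its early nodes.

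First bring the routes of the external inputs to their waiting places, one at a time. Then treat the gates in turn. Bring the two routes entering the gate to the prolongations of its input arms, one at a time. Let them wait there so that they reach their ports in a straight line at the required times. Let the two outgoing routes go straight to the waiting places on the output arms, and then bring them to their own waiting places, one at a time. After the last gate, bring the routes of the external outputs to their final positions in the same way.

A traveling route can always be kept at distance at least $10$ from the waiting ones. The required waiting times are even because all routes join nodes to nodes. They can be made at least $4$ by delaying the next gate or increasing $\tau$. Every configuration of a wire stays within distance $2$ of the taut path through its early nodes. Together with the last sentence of Section~\ref{s5}, this gives (d). The number of stages and the length of each stage are polynomially bounded.
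\end{proof}

\subsection{Closing the strings}\label{closing}
We first describe a tiling of $B_n$ without flips. It extends the familiar example in the $2\times3\times3$ box; compare also the pyramid configurations of \cite{HLT}.

For fixed $x$ and fixed $r=\max(|y|,|t|)\geq1$, the points of $B_n$ form a cycle of length $8r$, a {\it ring}. Orient it so that $t$ increases along the side $y=r$. Match each odd point of a ring with its successor. Match the $2n$ points of the $x$-axis in consecutive pairs. In the sector $y>|t|+2$ this tiling coincides with the reference covering, so Section~\ref{strings} applies there.

Direct every domino from its odd end to its even end. Two dominoes admitting a flip are parallel, lie at distance $1$, and have opposite directions. Oppositely directed edges of rings lie at distance at least $2$, and no domino outside the axis is parallel to the axis. So our tiling has no flips.

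Choose an even number $R$ so large that the layout of Lemma~\ref{lay}, translated by $(0,R,0)$, lies in the region $y>|t|+20$, $|x|<R$, $y<2R$. Set $r_j=R+100j$, and let $n\geq n_0=5r_k$.

Fix $j$, and set $r=r_j$ and $h=4r-\tau$. In the $(y,t)$-plane, let $c_0=(-r,0)$, and let $c_{-1},c_{-2},\dots$ be the preceding points of the ring of radius $r$. Let $d_0=(-r-1,0)$, and let $d_1,d_2,\dots$ be the following points of the ring of radius $r+1$. Consider the path in $B_n$
$$\dots,(h-1,c_{-2}),(h-1,c_{-1}),(h,c_{-1}),(h,c_0),(h,d_0),(h,d_1),(h-1,d_1),(h-1,d_2),\dots$$
Its edges along the rings belong to our tiling and alternate with its other edges. We start it at the node $(0,r;\tau)$ and stop it at the node $(-3,r+1;-\tau)$. In the sector $y>|t|+2$, its beginning is a string moving east and its end is a string moving west. So this {\it return path} joins the $j$-th path in (c) to the $j$-th path in (b) without backtracking.

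Suppose that the devices are filled with paths that fit together into disjoint strings. With the return paths, they form disjoint cycles available at our tiling. Gliding along these cycles gives a new tiling of $B_n$.

The dominoes created along the return paths take part in no flips. Indeed, those in the first half of a return path have $t\geq1$ and all point one way along the $x$-axis. Those in the second half have $t\leq-1$ and all point the other way. The remaining domino joins $(h,c_0)$ to $(h,d_0)$ and has no parallel neighbor. Near the two ends of a return path, the claim follows from Lemma~\ref{lay}(b)--(d).

So all flips of the new tiling are moves (F1) and (F2) within the layout.

\subsection{Proof of Theorem~\ref{real}}\label{proofreal}
Take the safe circuit of Lemma~\ref{circ}, with state complex $Z\simeq C$, and place it in $B_n$ as above.

Let $\lambda$ be a state, and let $\Lambda_g$ be the set of closed ports of a device $g$. By (C1), the complex $K_g(\Lambda_g)$ of its model is defined. Choose a configuration in $K_g(\Lambda_g)$ for each $g$. At a junction with one closed port, the paths of the two devices meet at a node. At a junction with two closed ports, one path ends at the early node and the other starts at the late node. We join them by the pause or by one of the four excursions; these five choices form a star under (F1).

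Add the paths (b), (c) of Lemma~\ref{lay}. We call the end nodes of all these pieces the {\it cut nodes} of $\lambda$. The pieces of one string occupy successive intervals of time, and different strings are disjoint by Lemma~\ref{lay}(d). By Section~\ref{closing}, we obtain a tiling of $B_n$.

The choices are independent. So, by the observation in Section~\ref{glid}, flips in different factors take place in disjoint squares. The resulting tilings are therefore the vertices of a subcomplex
$$X_\lambda\cong\prod_gK_g(\Lambda_g)\times\prod(\text{stars})$$
of $X(B_n)$. It is contractible by (M1). Let $X$ be the union of all $X_\lambda$. We establish three facts.

1. {\it Let $A$ be a vertex of $X_\lambda$. A cube of $X(B_n)$ at $A$ lies in $X_\lambda$ if none of its flips vacates a cut node of $\lambda$.}

By Lemma~\ref{lay}(d), a move (F2) takes place within one gate. A move (F1) that does not vacate a cut node takes place within one piece. This piece is not one of the paths (b), (c), since they are taut. The claim follows because each factor of $X_\lambda$ is a whole component of its complex of configurations. In particular, $X_\lambda$ contains every cube whose vertices all lie in $X_\lambda$.

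2. {\it For a vertex $A$ of $X$, let $\lambda(A)$ be the set of ports whose inner nodes are not vacant. Then $\lambda(A)$ is a state, and $A\in X_\lambda$ if and only if $\lambda\subset\lambda(A)$.}

Let $A\in X_\lambda$. Clearly, $\lambda\subset\lambda(A)$. Suppose that $\pi\in\lambda(A)\setminus\lambda$. By Lemma~\ref{lay}(d), the inner node of $\pi$ lies on a path of the device that has the port $\pi$. By (M2) and (C2), the port $\pi$ is not external, $\lambda\cup\{\pi\}$ is a state, and $A\in X_{\lambda\cup\{\pi\}}$. Repeating this, we find that $\lambda(A)$ is a state and that $A\in X_{\lambda(A)}$. Conversely, (M2) gives $X_{\lambda'}\subset X_\lambda$ for any states $\lambda\subset\lambda'$.

3. {\it Every cube of $X(B_n)$ with a vertex $A$ in $X$ lies in $X_\mu$ for some minimal state $\mu$.}

Consider an external port, or a junction with only one port in $\lambda(A)$. By (M3), the string goes straight through the cut node, so no flip of $A$ vacates this node.

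Consider a junction with both ports in $\lambda(A)$, with site $p$ and direction $v$. By (M3), the string enters the early node from $p-v$ and leaves the late node towards $p+v$. A flip vacating the early node requires the excursion to $p-v$ between the two nodes. A flip vacating the late node requires the excursion to $p+v$. So at least one of the two nodes is vacated by no flip of $A$. Keep the port with this inner node closed, and open the other one.

In this way we obtain a minimal state $\mu\subset\lambda(A)$. By 2 we have $A\in X_\mu$, and by 1 the cube lies in $X_\mu$.

By 3, the complex $X$ is a union of components of $X(B_n)$, and it is covered by the subcomplexes $X_\mu$ indexed by the vertices of $Z$. By 1 and 2, the intersection $X_{\mu_1}\cap\dots\cap X_{\mu_q}$ is non-empty exactly when $\lambda=\mu_1\cup\dots\cup\mu_q$ is a state. It is then the contractible complex $X_\lambda$.

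The open stars of the vertices $\mu_1,\dots,\mu_q$ in $Z$ have a common point under the same condition. Their intersection is then the open star of the face $\lambda$, which is contractible. The two covers thus have the same nerve, and the nerve theorem gives $X\simeq Z\simeq C$. The bound on $n_0$ follows from Lemmas~\ref{circ} and~\ref{lay}. \qed

\section{Applications}\label{s7}

\subsection{Groups and manifolds}
We call the fundamental group of a flip component of a three-dimensional box a {\it flip group}. Theorem~\ref{main1} and Examples~\ref{exam} give the following.

\begin{corol}
Finitely generated right-angled Artin groups, pure braid groups of finite graphs, and dimer groups of finite graphs are flip groups. Every finitely generated abelian group is a direct summand of the second homology group of a flip component of a box.
\end{corol}

\begin{corol}
A group has a flip group as a subgroup of finite index if and only if it has the fundamental group of a special cubed complex as a subgroup of finite index. This holds for every hyperbolic group acting properly and cocompactly on a CAT(0) cubed complex. Every closed hyperbolic 3-manifold has a finite covering homotopy equivalent to a component of $X(B_n)$ for all sufficiently large $n$.
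\end{corol}

\begin{proof}
The first claim follows from Theorem~\ref{main2}, and the second one then follows from \cite[Theorem 1.1]{Ag}. The fundamental group of a closed hyperbolic 3-manifold acts properly and cocompactly on a CAT(0) cubed complex by \cite{KM,BW}. The third claim follows, since hyperbolic manifolds and flip components are aspherical.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}
A sequence of flips can be guessed while storing only the current tiling. So the problem is in PSPACE by Savitch's theorem.

Bonsma and Cereceda \cite{BC} proved that the following problem is PSPACE-complete. Given a graph $H$ and two proper 4-colorings of its vertices, decide whether they are related by changing the color of one vertex at a time, all intermediate colorings being proper.

Take a complete graph $G_v$ on the four colors for each vertex $v$ of $H$. For adjacent $v,w$, declare cells of $G_v$ and $G_w$ compatible when they have no color in common. Let all other pairs be compatible. The vertices of the resulting coordination complex $C$ are the proper colorings, and its edges are the allowed changes of color.

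The circuit for $C$, its layout, and the box $B_{n_0}$ are constructed in polynomial time. For a vertex of $C$, the proof of Lemma~\ref{circ} gives an explicit vertex $\mu$ of $Z$ lying over it. A tiling in $X_\mu$ is obtained by choosing one configuration for each device. The homotopy equivalence of Section~\ref{proofreal} matches the component containing $X_\mu$ with the component containing $\mu$. So two colorings are related if and only if the two resulting tilings are related by flips. \qed

\subsection{Remarks}
1. By Theorem~\ref{main3}, no invariant computable in polynomial time classifies the tilings of boxes up to flips, unless $\mathrm{P}=\mathrm{PSPACE}$.

2. Condition (ii) of Theorem~\ref{main1} covers finite regions in all dimensions and glidings along cycles of any length. Neither gives homotopy types beyond those produced by flips in three-dimensional boxes.

3. Two questions remain. We do not have an algebraic description of the flip groups themselves, as opposed to their commensurability classes. We also do not determine which flip groups are dimer groups in the narrow sense of \cite{Tu1}, where all even cycles are used.

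\end{document}
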